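\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of Brudnyi's Theorem on Holomorphic $L_{2}$ Functions on
Coverings of Strongly Pseudoconvex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Answering a question of Gromov, Henkin and Shubin, Brudnyi showed that
holomorphic $L_{2}$ functions on an arbitrary covering of a strongly
pseudoconvex manifold interpolate on fibres off the exceptional set and peak at
every boundary point. We derive both statements from one application of
H\"ormander's estimate for the flat metric of a Riemann domain over $\Co^{n}$.
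\end{abstract}

\section{Introduction.}

{\bf 1.1.} Throughout, $N$ is a complex manifold of dimension $n$ and
$M=\{\rho<0\}$ is a relatively compact domain in $N$. The real function $\rho$
is of class $C^{2}$ near $\overline M$ and has no critical points on the
boundary $bM$. One calls $M$ {\em strongly pseudoconvex} if at each $z\in bM$,
in local coordinates,
\[
\sum_{j,k}\frac{\partial^{2}\rho}{\partial z_{j}\partial\overline z_{k}}(z)\,
w_{j}\overline w_{k}>0
\quad\text{whenever}\quad w\neq 0,\ \
\sum_{j}\frac{\partial\rho}{\partial z_{j}}(z)\,w_{j}=0 .
\]

Fix an unbranched covering $r:N'\to N$ and write $E':=r^{-1}(E)$ for
$E\subset N$. Objects on $N$ and their pullbacks to $N'$ are denoted by the same
letter. Fix also a Riemannian metric on $N$, with volume form $dV$. The symbols
$L_{2}$ and $\|\cdot\|$ refer to this metric, and $H^{2}(M')$ is the space of
holomorphic $L_{2}$ functions on $M'$. We call $y\in bM':=(bM)'$ a {\em peak
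point} for $H^{2}(M')$ if some unbounded function in $H^{2}(M')$ is bounded on
$M'\setminus W$ for every neighbourhood $W$ of $y$.

Let $M$ be strongly pseudoconvex with nonempty boundary. For regular coverings,
Gromov, Henkin and Shubin [GHS, Th.~0.2] proved that $H^{2}(M')$ has infinite
von Neumann dimension and that a local version of the peak property holds at all
points of $bM'$. They asked whether the group action is needed to produce many
holomorphic $L_{2}$ functions. Brudnyi [Br2] showed that it is not.

\medskip\noindent
{\bf 1.2.} Write $C_{M}$ for the union of the compact irreducible analytic
subsets of $M$ of positive dimension. Brudnyi's result is the following.

\begin{Th}\label{main}
Let $M$ be strongly pseudoconvex.
\begin{itemize}
\item[(a)] Given distinct points $z_{1},\dots,z_{m}\in M\setminus C_{M}$ and
square summable functions $f_{i}$ on the fibres $z_{i}':=r^{-1}(z_{i})$, there is
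$F\in H^{2}(M')$ with $F|_{z_{i}'}=f_{i}$ for all $i$.
\item[(b)] All points of $bM'$ are peak points for $H^{2}(M')$.
\end{itemize}
\end{Th}

The proof in [Br2] builds a complete K\"ahler metric off $C_{M}$ from two
embeddings of singular Stein spaces. It then constructs weights that make the
data integrable in this metric, solves $\db$ with values in the canonical bundle,
and converts the solutions back to functions. Part (a) needs, in addition, an
extension theorem from [Br1], which rests on the theory of coherent Banach
sheaves. The later paper [Br3] uses the same metric, and [Br4] takes part (a) as
its starting point. We know of no other proof of Theorem \ref{main}.

The proof below needs none of these constructions. We delete from $M$ the zeros
of one holomorphic function $h$, so that what remains is a Stein Riemann domain
over $\Co^{n}$. Its coverings are then Stein Riemann domains too, and
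H\"ormander's estimate applies to them with the Euclidean volume. This volume may
degenerate along $\{h=0\}$, but multiplying the solution by $h$ makes up for the
loss. The only fact about coverings that we quote is Stein's theorem of 1956.

The closest precedent for this method is the $L_{2}$ proof of the
Grauert--Remmert theorem on finite branched coverings due to Norguet--Siu [NS] and
Dethloff [De]; see the account in [L, Section 3]. There H\"ormander's estimate is
used off the branch locus to separate the points of a fibre. Prescribing values
by a nonintegrable weight is the device of H\"ormander and Bombieri [B]. In part
(b), the logarithm of the Levi polynomial and the closing mean value argument are
taken from [Br2]; compare also [GHS].

\section{Auxiliary Results.}

{\bf 2.1.} We use the following classical facts.

\begin{itemize}
\item[(A)] (Grauert, Remmert; [G1], [G2], [R].) A strongly pseudoconvex domain
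$L$ is holomorphically convex, and $C_{L}$ is a compact analytic set. There is a
proper holomorphic map $p$ of $L$ onto a Stein space $Y$ which takes
$L\setminus C_{L}$ biholomorphically onto $Y\setminus p(C_{L})$.

\item[(B)] (Stein [S].) Every unbranched covering of a Stein manifold is Stein.

\item[(C)] (H\"ormander's estimate [H].) Let $X$ be a Stein manifold,
$g:X\to\Co^{n}$ a bounded locally biholomorphic map, and $\varphi$ a
plurisubharmonic function on $X$. Let $|\cdot|_{g}$ and $d\lambda$ be the
Euclidean norm and volume pulled back by $g$. If $\beta$ is a smooth
$\db$-closed $(0,1)$-form with
$\int_{X}|\beta|_{g}^{2}e^{-\varphi}d\lambda<\infty$, then $\beta=\db v$ for a
smooth function $v$ with $\int_{X}|v|^{2}e^{-\varphi}d\lambda<\infty$.

\item[(D)] ([D2, Ch.~VIII, Lemma 7.3].) A holomorphic $L_{2}$ function on the
complement of a nowhere dense analytic subset of a complex manifold extends
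holomorphically across that subset.
\end{itemize}

The form (C) of the estimate is [D1, Cor.~5.3], applied to the K\"ahler form
$\sqrt{-1}\,\partial\db|g|^{2}$, the weight $e^{-\varphi-|g|^{2}}$ and the form
$\beta\wedge dg_{1}\wedge\dots\wedge dg_{n}$. The factor $e^{-|g|^{2}}$ can be
dropped because $g$ is bounded, and $v$ is smooth because $\db v$ is.

We also use three basic theorems, for which see [GR]. By Cartan's Theorem B, a
Stein space carries a holomorphic function that vanishes on a given analytic set
and has prescribed $1$-jets at finitely many regular points outside it. By
Remmert's theorem, proper holomorphic maps take analytic sets to analytic sets. By
the Nullstellensatz, a holomorphic germ divides a power of any germ that vanishes
on its zero set.

\medskip\noindent
{\bf 2.2.} From now on $M$ is strongly pseudoconvex and $bM\neq\emptyset$;
for empty boundary the theorem is vacuous. Replacing $\rho$ by $e^{t\rho}-1$ with
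$t$ large, we make it strictly plurisubharmonic near $bM$. After shrinking $N$ and
rescaling $\rho$ we may assume that the sets
\[
M_{\epsilon}:=\{\rho<\epsilon\},\qquad 0\leq\epsilon\leq 2,
\]
are strongly pseudoconvex domains, that $M_{1}\subset\subset M_{2}=N$, and that
$\rho$ is strictly plurisubharmonic near $N\setminus M$. The maximum principle
then gives $C_{N}=C_{M}$.

Let $A\subset N\setminus C_{M}$ be a nonempty finite set.

\begin{Lm}\label{flat}
There are holomorphic maps $g:N\to\Co^{n}$ and $h:N\to\Co$, with $g|_{A}=0$ and
$h|_{A}=1$, such that
\begin{itemize}
\item[(i)] $g$ is locally biholomorphic wherever $h\neq 0$;
\item[(ii)] $|h|^{2}dV\leq c\,d\lambda$ on $M_{1}$, where $c$ is a constant and
$d\lambda$ is the Euclidean volume form pulled back by $g$;
\item[(iii)] $X_{\epsilon}:=M_{\epsilon}\setminus\{h=0\}$ is Stein for
$0\leq\epsilon\leq 1$.
\end{itemize}
\end{Lm}
{\bf Proof.} Take $p:N\to Y$ as in (A). Cartan's theorem on $Y$ gives a
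holomorphic map $g:N\to\Co^{n}$ that vanishes on $A$ and has invertible
differential there. Let $Z$ be the union of $C_{M}$ and the critical set of $g$.
Then $p(Z)$ is analytic, and it misses $p(A)$ because $p^{-1}(p(A))=A$. Hence
there is a holomorphic function $h_{0}$ on $N$ equal to $0$ on $Z$ and to $1$ on
$A$.

In local coordinates $d\lambda$ is comparable to $|J|^{2}dV$, where $J$ is the
Jacobian of $g$. By the Nullstellensatz, $J$ locally divides a power of $h_{0}$.
Since $\overline{M_{1}}$ is compact, $h:=h_{0}^{k}$ satisfies (ii) for large $k$.
It satisfies (i) because it vanishes on $Z$.

Finally, $X_{\epsilon}$ is holomorphically convex, since $M_{\epsilon}$ is and
$1/h$ is holomorphic on $X_{\epsilon}$. It misses $C_{M}$, so functions from $Y$
separate its points, and $g$ provides local coordinates. This proves (iii).
\hfill$\Box$

\medskip\noindent
{\bf 2.3.} Both parts of the theorem will follow from the next statement.

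\begin{Proposition}\label{solve}
The set $A$ has an open neighbourhood $U\subset N$ with the following property.
Let $0\leq\epsilon\leq 1$, let $K\subset U\setminus A$ be compact, and let
$\alpha$ be a smooth $\db$-closed $L_{2}$ form of type $(0,1)$ on $M_{\epsilon}'$
that vanishes outside $K'$. Then $\alpha=\db u$ for a smooth $L_{2}$ function $u$
on $M_{\epsilon}'$ that vanishes on $A'\cap M_{\epsilon}'$.
\end{Proposition}
{\bf Proof.} Take $g$ and $h$ from Lemma \ref{flat} and put
$U:=A\cup\{g\neq 0,\ h\neq 0\}$. This set is open, since the points of $A$ are
isolated zeros of $g$.

By (iii) and (B) the manifold $X_{\epsilon}'$ is Stein, and $g$ is bounded and
locally biholomorphic on it. On the compact set $K$ the functions $|g|$ and $|h|$
are bounded away from zero, and the Euclidean metric pulled back by $g$ is
comparable to the fixed metric. The same bounds hold on $K'$, since everything is
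lifted from $N$. Therefore
\[
\int_{X_{\epsilon}'}|\alpha/h|_{g}^{2}\,|g|^{-2n}\,d\lambda
\leq {\rm const}\cdot\|\alpha\|^{2}<\infty .
\]
Apply (C) with $\varphi=2n\log|g|$ to solve $\db v=\alpha/h$, and set $u:=hv$.
Then $\db u=\alpha$ on $X_{\epsilon}'$, and by (ii)
\begin{equation}\label{est}
\int_{X_{\epsilon}'}|u|^{2}|g|^{-2n}\,dV\leq
c\int_{X_{\epsilon}'}|v|^{2}|g|^{-2n}\,d\lambda<\infty .
\end{equation}
As $g$ is bounded, $u$ is in $L_{2}$. The form $\alpha$ vanishes near $\{h=0\}$,
so by (D) the function $u$ extends holomorphically across this set. Thus $u$ is
smooth and $\db u=\alpha$ on all of $M_{\epsilon}'$. At a point of
$A'\cap M_{\epsilon}'$ the weight $|g|^{-2n}$ is not locally integrable, so
(\ref{est}) forces $u$ to vanish there. \hfill$\Box$

\section{Proofs.}

{\bf 3.1. Proof of Theorem \ref{main}\,(a).}
Let $U$ be given by Proposition \ref{solve} for $A=\{z_{1},\dots,z_{m}\}$. Choose
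disjoint coordinate balls $D_{i}\subset U\cap M$ centred at the points $z_{i}$, and
functions $\chi_{i}\in C_{0}^{\infty}(D_{i})$ equal to $1$ near $z_{i}$. Each
$y\in z_{i}'$ lies in exactly one sheet over $D_{i}$. Define
$\Phi:=f_{i}(y)\chi_{i}$ on that sheet, and $\Phi:=0$ on
$M'\setminus\bigcup_{i}D_{i}'$. Then $\Phi$ is smooth, $\Phi|_{z_{i}'}=f_{i}$, and
\[
\|\Phi\|^{2}+\|\db\Phi\|^{2}=\sum_{i=1}^{m}\sum_{y\in z_{i}'}|f_{i}(y)|^{2}
\int_{D_{i}}\bigl(|\chi_{i}|^{2}+|\db\chi_{i}|^{2}\bigr)\,dV<\infty .
\]
Apply the proposition with $\epsilon=0$, $K=\bigcup_{i}\supp\db\chi_{i}$ and
$\alpha=\db\Phi$. The function $F:=\Phi-u$ belongs to $H^{2}(M')$ and equals
$f_{i}$ on $z_{i}'$. \hfill$\Box$

\medskip\noindent
{\bf 3.2. Proof of Theorem \ref{main}\,(b).}
Let $y\in bM'$ and $x:=r(y)$, and let $U$ be given by Proposition \ref{solve} for
$A=\{x\}$. In coordinates $w$ centred at $x$ put
\[
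q(w):=-2\sum_{j}\frac{\partial\rho}{\partial w_{j}}(0)\,w_{j}
-\sum_{j,k}\frac{\partial^{2}\rho}{\partial w_{j}\partial w_{k}}(0)\,w_{j}w_{k}.
\]
Since $\rho$ is strictly plurisubharmonic at $x$, Taylor's formula gives
$\gamma,\delta>0$ such that
\begin{equation}\label{levi}
\re q\geq\gamma|w|^{2}-\rho\quad\text{on}\quad D:=\{|w|<2\delta\}.
\end{equation}
We take $\delta$ so small that $\overline D$ lies in an evenly covered open subset
of $U$ and $\epsilon:=\gamma\delta^{2}/2\leq 1$. Let $D_{y}$ be the sheet over $D$
containing $y$. Choose $\chi\in C_{0}^{\infty}(D)$ equal to $1$ for
$|w|\leq\delta$, and put $K:=\supp\db\chi$. By (\ref{levi}),
\begin{equation}\label{two}
\re q>\gamma|w|^{2}\ \text{ on }D\cap M,\qquad
\re q>\epsilon\ \text{ on }K\cap M_{\epsilon}.
\end{equation}
Using the principal branch of the logarithm, define
\[
\Phi:=\chi\log q\ \text{ on }D_{y}\cap M',\qquad
\alpha:=(\log q)\,\db\chi\ \text{ on }D_{y}\cap K'\cap M_{\epsilon}',
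\]
and extend them by zero to $M'$ and $M_{\epsilon}'$, respectively.

By the first inequality in (\ref{two}), $\Phi$ is smooth and is
$O(1+|\log|w||)$ on $D_{y}\cap M'$. So $\Phi$ is in $L_{2}$ and is bounded outside
each neighbourhood of $y$. Since $q(0)=0$, we have $|\Phi(z)|\to\infty$ as
$z\to y$. By the second inequality, $\alpha$ is smooth, $\db$-closed and bounded.
It is in $L_{2}$ because it vanishes off $D_{y}$. Proposition \ref{solve} gives a
smooth $L_{2}$ solution of $\db u=\alpha$ on $M_{\epsilon}'$. As $\alpha=\db\Phi$
on $M'$, the function $F:=\Phi-u$ belongs to $H^{2}(M')$.

It remains to show that $u$ is bounded on $M'$. On the compact set
$\overline{D_{y}}\cap\overline{M'}\subset M_{\epsilon}'$ this follows from
continuity. There is a radius $\tau>0$ such that, for every
$z\in M'\setminus D_{y}$, the ball of radius $\tau$ about $z$ lies in
$M_{\epsilon}'$, misses $\supp\alpha$, and is mapped biholomorphically by $r$ onto
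the ball of radius $\tau$ about $r(z)$. The function $u$ is holomorphic on that
ball, so the mean value inequality gives $|u(z)|\leq c'\|u\|$. The constant $c'$
does not depend on $z$, because $r(z)$ stays in the compact set $\overline M$.

Thus $F$ is unbounded on $M'$ and bounded outside each neighbourhood of $y$.
\hfill$\Box$

\end{document}
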